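\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{{\bm{c}}}
\newcommand{\bh}{{\bm{h}}}
\newcommand{\bu}{{\bm{u}}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\bz}{{\bm{0}}}
\newcommand{\eps}{\epsilon}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title{A short proof of Wang's theorem on diagonal cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

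\begin{abstract}
Wang showed that a large sieve inequality for a family of Hasse--Weil $L$-functions implies that $x_1^3+\dots+x_6^3$ has $O_\eps(X^{3+\eps})$ integral zeros of height at most $X$. We give a short proof of this, and of his general theorem on diagonal cubic forms in four or more variables, under the same hypotheses. The required form of the delta method is developed from scratch.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $m\ge4$ and $F(\bx)=F_1x_1^3+\dots+F_mx_m^3$ has fixed nonzero integer coefficients. Write $N_F(X)$ for the number of zeros of $F$ in $\ZZ^m\cap[-X,X]^m$. Let $V\subseteq\PP^{m-1}$ be the hypersurface $F=0$, and for $\bc\in\ZZ^m$ let $V_\bc$ be its section by $\bc\cdot\bx=0$.

For the sum of six cubes, Hua's lemma gives $N_F(X)\ll X^{7/2+\eps}$. Hooley \cite{Ho86,Ho97} and Heath-Brown \cite{HB98} lowered the exponent to $3+\eps$, subject to the standard analytic conjectures on the $L$-functions of the smooth sections $V_\bc$, including the Riemann hypothesis. Wang \cite{Wa25} replaced these conjectures by a single large sieve inequality, recalled below as Hypothesis~\ref{H1}.

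\begin{theorem}[{\cite[Theorem~1.1]{Wa25}}]\label{T1}
If $m\in\{5,6\}$ and Hypothesis~\ref{H1} holds, then $N_F(X)\ll_\eps X^{3(m-2)/4+\eps}$ for $X\ge1$ and $\eps>0$.
\end{theorem}

We reprove this together with Wang's general result for $m\ge4$ (Theorem~\ref{T2}). We keep his strategy: expand by the delta method, factor the resulting Dirichlet series, and apply Cauchy's inequality in $\bc$. Three changes make it much shorter to carry out.

\begin{enumerate}
\item The integral estimate that \cite{Wa25} takes from \cite{HB98} gives a vanishing coordinate of $\bc$ the decay exponent $1/4$. We use $1/3$, which exactly offsets the larger size of the complete exponential sum. One application of Cauchy's inequality then treats all smooth sections. The subdivision by the support of $\bc$, the auxiliary moment bounds and the four-case optimization of \cite[\S\S4--5]{Wa25} are not needed.

\item For singular sections, \cite[\S7]{Wa25} has separate arguments for $m=4$, $m=5$ and $m\ge6$, the first two resting on \cite{HB98}. We use one fourth moment estimate for every $m$. It leaves only the vectors that come from rational lines when $m=4$, and these are evaluated directly.

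\item Our delta symbol has an explicit kernel depending on one variable. No estimate from \cite{HB96,HB98} is needed, and the weight need not vanish near the origin.
\end{enumerate}
A reader interested only in Theorem~\ref{T1} may skip the second paragraph of the proof of Lemma~\ref{L:moment} and the last subsection of \S\ref{S:singular}.

\subsection*{Conventions}

Put $e(t)=e^{2\pi it}$, $\jt=(1+t^2)^{1/2}$ and $\|\bc\|=\max_i|c_i|$. A starred sum runs over reduced residues, and $d\mid n^\infty$ means that every prime factor of $d$ divides $n$. The numbers $\eps\in(0,1/10)$ and $A>0$ are arbitrary. Implied constants may depend on them, on $F$, and on the data $w,\Psi$ below. We write $f\lesssim g$ for $f\ll X^{O(\eps)}g$, where the constant in the exponent depends only on $m$.

Let $1\le n,N\ll X^{O(1)}$. We freely use that the number of divisors of $n$, the number of $d\le N$ with $d\mid n^\infty$, and the sum of $d^{-1/2}$ over square-full $d\le N$ are all $\lesssim1$. Sorting $z$ by $\gcd(n,z)$ gives, for fixed $s>0$,
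\begin{equation}\label{gcd}
\sum_{1\le z\le N}\gcd(n,z)\lesssim N,\qquad
\sum_{1\le z\le N}\Bigl(\frac{\gcd(n,z)}{z}\Bigr)^s\lesssim N^{\max(1-s,0)}.
\end{equation}

\section{Framework and statements}

The definitions and hypotheses in this section are those of \cite[\S2]{Wa25}. The expression
\[
\Delta(\bc)=3(F_1\cdots F_m)^{2^{m-2}}\prod_{\pm}\Bigl((c_1^3/F_1)^{1/2}\pm(c_2^3/F_2)^{1/2}\pm\dots\pm(c_m^3/F_m)^{1/2}\Bigr)
\]
is a form in $\bc$ with integer coefficients. Over any field in which $\Delta(\bc)\ne0$, the section $V_\bc$ is smooth of dimension $m-3$. Put $\cS=\{\bc\in\ZZ^m:\Delta(\bc)\ne0\}$ and $\cS(C)=\cS\cap[-C,C]^m$.

For $\bc\in\cS$ and primes $p\ne\ell$, let $p^{(m-3)/2}\tilde\alpha_{\bc,j}(p)$ be the eigenvalues of geometric Frobenius at $p$ on the inertia invariants of $H^{m-3}(V_{\bc,\overline\QQ},\QQ_\ell)/H^{m-3}(\PP^{m-1}_{\overline\QQ},\QQ_\ell)$. Set
\[
L(s,\bc)=\prod_p\prod_j(1-\tilde\alpha_{\bc,j}(p)p^{-s})^{-1}=\sum_{n\ge1}\lambda_\bc(n)n^{-s}.
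\]

\begin{hypothesis}\label{H1}
Whenever $0<N\le C^3$ and $v_n\in\mathbb C$,
\begin{equation}\label{LS}
\sum_{\bc\in\cS(C)}\Bigl|\sum_{n\le N}v_n\lambda_\bc(n)\Bigr|^2\ll_\eps C^\eps\max(C^m,N)\sum_{n\le N}|v_n|^2.
\end{equation}
\end{hypothesis}

We use the same background on $L(s,\bc)$ as Wang. There are $O_m(1)$ eigenvalues at each prime, and
\begin{equation}\label{Ram}
|\tilde\alpha_{\bc,j}(p)|\le1.
\end{equation}
For $p\nmid\Delta(\bc)$ this is Deligne's theorem \cite{De74}. For the remaining primes see \cite[\S5.6]{Ka20} and the result of Laskar quoted in \cite[\S2]{Wa25}. If $p\nmid\Delta(\bc)$, the trace formula reads
\begin{equation}\label{trace}
\#V_\bc(\FF_p)=\#\PP^{m-3}(\FF_p)+(-1)^{m-3}p^{(m-3)/2}\lambda_\bc(p).
\end{equation}

\subsection*{Approximations}

By the Chinese remainder theorem, the sums
\[
S_\bc(n)=\sideset{}{^*}\sum_{a\bmod n}\ \sum_{\bx\bmod n}e\Bigl(\frac{aF(\bx)+\bc\cdot\bx}{n}\Bigr),\qquad S^\natural_\bc(n)=n^{-(m+1)/2}S_\bc(n)
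\]
are multiplicative in $n$. Let $\Phi(\bc,s)=\sum_nS^\natural_\bc(n)n^{-s}$.

\begin{definition}
For each $\bc\in\cS$, let $\Psi(\bc,s)=\sum_nb_\bc(n)n^{-s}$ have multiplicative coefficients. Let $a_\bc$ and $a'_\bc$ be the coefficients of $1/\Psi$ and $\Phi/\Psi$, which are again multiplicative. The family $\Psi$ is an \emph{approximation of $\Phi$} if, uniformly in $\bc$,
\begin{equation}\label{approx}
b_\bc(n),\,a'_\bc(n)\ll_\eps n^\eps\sum_{d\mid n}|S^\natural_\bc(d)|,
\qquad a'_\bc(p)\ll p^{-1/2}\quad(p\nmid\Delta(\bc)).
\end{equation}
It is \emph{standard} if $b_\bc(n),a_\bc(n)\ll_\eps n^\eps$.
\end{definition}

\subsection*{Hypotheses}

Let $\Psi$ be an approximation of $\Phi$.

\begin{hypothesis}\label{H2}
Whenever $0<N\le C^3$ and $I\subseteq(0,N]$ is an interval,
\[
\sum_{\bc\in\cS(C)}\Bigl|\sum_{n\in I}b_\bc(n)\Bigr|^2\ll_\eps C^\eps\max(C^m,N)\,N.
\]
\end{hypothesis}

\begin{hypothesis}\label{H3}
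Either Hypothesis~\ref{H1} holds with $b_\bc$ in place of $\lambda_\bc$, or $\Psi$ is standard and it holds with $\mu^2a_\bc$ in place of $\lambda_\bc$.
\end{hypothesis}

\subsection*{The general theorem}

Let $w\colon\RR^m\to\RR$ be smooth with compact support. Let $N_{F,w}(X)$ be the sum of $w(\bx/X)$ over the integral zeros of $F$. For $m=4$, let $\Upsilon$ be the set of two-dimensional subspaces of $\QQ^4$ on which $F$ vanishes, and define $N'_{F,w}(X)$ by omitting the zeros in these subspaces. For $m\ge5$, put $N'_{F,w}=N_{F,w}$.

\begin{theorem}\label{T2}
Under Hypothesis~\ref{H2} or Hypothesis~\ref{H3}, there is a real number $\mathfrak c(F,w)$ such that
\[
N'_{F,w}(X)=\mathfrak c(F,w)X^{m-3}+O_\eps(X^{3(m-2)/4+\eps})\qquad(X\ge1).
\]
\end{theorem}

This is \cite[Theorem~2.7]{Wa25}, without the assumption made there that $\bz\notin\operatorname{supp}w$. The hypotheses are reduced to one inequality in \S\ref{S:conversion}, and the delta method is set up in \S\ref{S:delta}. Its terms are estimated in \S\S\ref{S:smooth}--\ref{S:singular}, and both theorems follow in \S\ref{S:end}.

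\section{A common consequence of the hypotheses}\label{S:conversion}

Put $B_\bc(N)=\sum_{n\le N}b_\bc(n)$. The next lemma condenses \cite[Proposition~3.4]{Wa25}.

\begin{lemma}\label{L:moment}
Each of Hypotheses~\ref{H2} and~\ref{H3} implies
\begin{equation}\label{moment}
\sum_{\bc\in\cS(C)}|B_\bc(N)|^2\ll C^{m+\eps}N\qquad(1\le N\le C^3).
\end{equation}
\end{lemma}

\begin{proof}
Take $I=(0,N]$ in Hypothesis~\ref{H2}, or $v_n=1$ in the first alternative of Hypothesis~\ref{H3}.

In the second alternative, note that $b_\bc(n)=\mu(n)a_\bc(n)$ for square-free $n$, so
\[
B_\bc(N)=\sum_{d\le N\text{ square-full}}b_\bc(d)\sum_{n\le N/d,\ \gcd(n,d)=1}\mu(n)a_\bc(n).
\]
Here $b_\bc(d)\ll d^\eps$, and the inner sum has norm $\ll(C^{m+\eps}N/d)^{1/2}$ in $\ell^2(\cS(C))$. Apply the triangle inequality and rename $\eps$.
\end{proof}

\section{Ingredients of the delta method}\label{S:delta}

Put $Y=X^{3/2}$ and $Z=X^{1/2}$. For $r>0$ define
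\[
\eta(r)=\sum_{j\in\ZZ\setminus\{0\}}\psi(jr),\qquad\text{where }\psi(r)=(2\pi r^2-1)e^{-\pi r^2}.
\]
The identity below is a variant of the delta symbol of \cite{DFI,HB96}, written as a smooth Farey dissection as in \cite{MV}. A related device appears in Nelson's method for computing Petersson products \cite{Ne15}.

\begin{lemma}\label{L:delta}
We have $\eta(r)=1+O(r^A)$ and $|\eta(r)|+|r\eta'(r)|\ll(1+r)^{-A}$. For $z\in\ZZ$,
\begin{equation}\label{delta}
(1-\eta(Y))\bm1_{z=0}=Y^{-2}\sum_{n\ge1}\ \sideset{}{^*}\sum_{a\bmod n}\int_\RR\eta\Bigl(\frac{n\jt}{Y}\Bigr)e\Bigl(\frac{az}{n}+\frac{tz}{Y^2}\Bigr)dt.
\end{equation}
\end{lemma}

\begin{proof}
On $\RR$, the Fourier transform of $\psi$ is $-2\pi\xi^2e^{-\pi\xi^2}$. Poisson summation gives $\eta(r)=1-2\pi r^{-3}\sum_{j\in\ZZ}j^2e^{-\pi j^2/r^2}$. The bounds follow from this for $r\le1$, and from the definition for $r\ge1$.

On $\RR^2$, the Fourier transform of $\psi(|v|)$ is $-\psi(|v|)$. For real $\alpha$, the lattice $\{(n/Y,Y(n\alpha-a)):n,a\in\ZZ\}$ has covolume $1$, so it is a rotation of its dual. Hence $\psi(|v|)$ sums to $0$ over this lattice, and to $1$ over its nonzero vectors. Collecting the multiples of each primitive vector, we get
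\[
1=\eta(Y)+\sum_{n\ge1}\ \sum_{a\in\ZZ,\ \gcd(a,n)=1}\eta\Bigl(\frac nY\bigl\langle Y^2(\alpha-a/n)\bigr\rangle\Bigr).
\]
Multiply by $e(\alpha z)$, integrate over $[0,1]$, and substitute $\alpha=a/n+t/Y^2$.
\end{proof}

For real $n\ge1$, set
\begin{gather*}
J_w(t,\bu)=\int_{\RR^m}w(\bx)e(tF(\bx)-\bu\cdot\bx)\,d\bx,\\
I_\bc(n)=X^{m-3}n^{(1-m)/2}\int_\RR\eta(n\jt/Y)J_w(t,X\bc/n)\,dt.
\end{gather*}
Taking $z=F(\bx)$ in \eqref{delta} and applying Poisson summation to each class $\bx\bmod n$ yields
\begin{equation}\label{expansion}
(1-\eta(Y))N_{F,w}(X)=\sum_{\bc\in\ZZ^m}\sum_{n\ge1}S^\natural_\bc(n)I_\bc(n)=\Sigma_1+\Sigma_2+\Sigma_3,
\end{equation}
where $\Sigma_1$ comes from $\bc\in\cS$, $\Sigma_2$ from $\bc=\bz$, and $\Sigma_3$ from the other vectors.

From now on $k=k(\bc)$ is the number of vanishing coordinates of $\bc$. The letter $C$ denotes a power of $2$ in $[1,X^\eps Z]$, and $\|\bc\|\sim C$ means $C\le\|\bc\|<2C$.

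\begin{lemma}\label{L:integral}
We always have
\begin{equation}\label{tail}
|I_\bc(n)|+|nI_\bc'(n)|\ll X^m(1+n/Y)^{-A}(1+\|\bc\|/Z)^{-A}.
\end{equation}
If $n\le X^\eps Y$ and $\|\bc\|\sim C$, then
\begin{equation}\label{Ibound}
|I_\bc(n)|+|nI_\bc'(n)|\lesssim\frac{X^{m/2-2}C}{n^{1/2}}\Bigl(\frac{X}{C^2n}\Bigr)^{k/6}\prod_{c_i\ne0}(C|c_i|)^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St93} says that $\int e(\phi)\ll_j\lambda^{-1/j}$ over any interval on which $|\phi^{(j)}|\ge\lambda$, provided that $\phi'$ is monotonic if $j=1$. It gives the classical bound
\[
\int e(tx^3-ux)\,dx\ll\min(|t|^{-1/3},|tu|^{-1/4})
\]
over any bounded interval. Indeed, $j=3$ gives the first term. For the second, let $x_0=|u/6t|^{1/2}$. The range $|x|\ge x_0$ contributes $\ll|tx_0|^{-1/2}$, by $j=2$. The range $|x|\le x_0$ contributes $\ll\min(x_0,1/|u|)\le|x_0/u|^{1/2}$, by $j=1$. Writing $w(\bx)$ as the integral of $\partial_1\cdots\partial_mw$ over $\prod_i(-\infty,x_i]$ separates the variables, so
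\begin{equation}\label{J}
J_w(t,\bu)\ll\prod_i\min(1,|t|^{-1/3},|tu_i|^{-1/4}).
\end{equation}
Put $U=\|\bu\|$. For a suitable constant $\beta>0$, repeated integration by parts in a variable with $|u_i|=U$ also gives
\begin{equation}\label{nonstat}
J_w(t,\bu)\ll U^{-A}\qquad(|t|<\beta U).
\end{equation}

Now let $\bu=X\bc/n$ and $r=n\jt/Y$. As in \cite{HB96}, we use homogeneity to differentiate in $n$. The divergence of $\bx\,w(\bx)e(tF(\bx)-\bu\cdot\bx)$ has integral zero, which says that
\[
n\,\partial_nJ_w(t,X\bc/n)=J_{w_1}(t,\bu)+3t\,\partial_tJ_w(t,\bu),\qquad w_1=\operatorname{div}(\bx w).
\]
After one integration by parts in $t$, Lemma~\ref{L:delta} therefore gives
\begin{equation}\label{majorant}
|I_\bc(n)|+|nI'_\bc(n)|\ll X^{m-3}n^{(1-m)/2}\int_\RR(1+r)^{-A}\bigl(|J_w(t,\bu)|+|J_{w_1}(t,\bu)|\bigr)dt.
\end{equation}
Both $J_w$ and $J_{w_1}$ obey \eqref{J} and \eqref{nonstat}, and so are $\ll(1+U/\jt)^{-A}$. This proves \eqref{tail}, since $r\ge n/Y$, $\int(1+r)^{-2}dt\ll Y$, and $(1+r)(1+U/\jt)\ge1+\|\bc\|/Z$.

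For \eqref{Ibound}, we claim that the integral in \eqref{majorant} is
\[
\lesssim U^{1-k/3}\prod_{u_i\ne0}(U|u_i|)^{-1/4}.
\]
On $|t|<\beta U$, use \eqref{nonstat} with exponent $k/3+(m-k)/2$. On $|t|\ge\beta U$, use $(1+r)^{-1}\le(Y/|t|)^\eps$ and \eqref{J}, noting that $k/3+(m-k)/4\ge1$ and $Y/U\le X^3$. This proves the claim. Finally, substitute $U\asymp XC/n$ and $u_i=Xc_i/n$.
\end{proof}

By \eqref{tail}, the terms of \eqref{expansion} with $n>X^\eps Y$ or $\|\bc\|>X^\eps Z$ have absolute sum $O(1)$. We discard them whenever convenient.

The next two lemmas are in substance due to Hooley and Heath-Brown \cite{Ho86,HB98}. For $(n,c)\ne(0,0)$, put
\[
\kappa(n,c)=\max\{r\ge1:r^3\mid n,\ r^2\mid c\}.
\]

\begin{lemma}\label{L:sum}
For all $\bc$ and $n$, we have $S^\natural_\bc(n)\ll n^{1/2+\eps}\prod_i\kappa(n,c_i)^{1/2}$.
\end{lemma}

\begin{proof}
Let $f(x)=ax^3+cx$, where $a$ is some $F_i$ times an integer prime to $p$. Put $G_l(c)=p^{-l/2}\sum_{x\bmod p^l}e(f(x)/p^l)$. By multiplicativity it suffices to show $G_l(c)\ll\kappa(p^l,c)^{1/2}$. Since $G_0=1$, this follows by iterating
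\[
G_l(c)=\bm1_{l\ge3,\ p^2\mid c}\;p^{1/2}G_{l-3}(c/p^2)+O(1).
\]
To prove this, first take the terms $x=py$. They contribute at most $1$ if $l\le2$. If $l\ge3$ they give exactly the first term on the right, as one sees by shifting $y$ by $p^{l-3}$.

It remains to show that the sum of $e(f(x)/p^l)$ over units $x$ is $O(p^{l/2})$. For $l=1$ this follows from Weil's bound $|G_1(c)|\le2$ when $p\nmid3a$ \cite{We48}, and otherwise $p\ll1$. For $l\ge2$ let $s=\lfloor l/2\rfloor$. Averaging over shifts of $x$ by multiples of $p^{l-s}$ restricts the sum to $p^s\mid3ax^2+c$. This leaves $O(1)$ unit classes $x_0\bmod p^s$, each with $p^{l-s}$ terms, which suffices if $l=2s$ or $p\mid6a$. Otherwise $l=2s+1$ and
\[
f(x_0+p^sy)\equiv f(x_0)+p^{2s}\bigl(p^{-s}f'(x_0)y+3ax_0y^2\bigr)\pmod{p^l}.
\]
Each class then gives $p^s$ times a Gauss sum of absolute value $p^{1/2}$.
\end{proof}

\begin{lemma}\label{L:good}
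If $p\nmid\Delta(\bc)$, then $S^\natural_\bc(p)=(-1)^{m-3}\lambda_\bc(p)+O(p^{-1/2})\ll1$, and $S_\bc(p^l)=0$ for $l\ge2$.
\end{lemma}

\begin{proof}
As $p\nmid\bc$, we may include $a=0$ in $S_\bc(p)$. Thus
\[
S_\bc(p)=p\sum_{F(\bx)\equiv0}e(\bc\cdot\bx/p)=p\bigl(1+p\,\#V_\bc(\FF_p)-\#V(\FF_p)\bigr).
\]
Insert \eqref{trace}, \eqref{Ram} and Weil's estimate $\#V(\FF_p)=\#\PP^{m-2}(\FF_p)+O(p^{(m-2)/2})$ \cite{We49}. For $l\ge2$, averaging over shifts of $(a,\bx)$ by multiples of $p^{l-1}$ restricts $S_\bc(p^l)$ to $F(\bx)\equiv0$ and $a\nabla F(\bx)\equiv-\bc\pmod p$. By Euler's identity, such an $\bx$ would be a singular point of $V_\bc$ over $\FF_p$.
\end{proof}

\section{Contribution from the smooth sections}\label{S:smooth}

\begin{proposition}\label{P:smooth}
If \eqref{moment} holds, then $\Sigma_1\lesssim X^{3(m-2)/4}$.
\end{proposition}

\begin{proof}
It suffices to treat the $\bc\in\cS$ with $\|\bc\|\sim C$. As in \cite{Wa25}, factor $q\le X^\eps Y$ into coprime parts $q_1q_2q_3$, where $q_1\mid\Delta(\bc)^\infty$, and $q_2,q_3$ are prime to $\Delta(\bc)$ and are square-free and square-full respectively. By \eqref{approx} and Lemmas~\ref{L:sum} and~\ref{L:good},
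\[
a'_\bc(q_1)\lesssim q_1^{1/2+k/6}\prod_{c_i\ne0}\kappa(0,c_i)^{1/2},\qquad a'_\bc(q_2)\lesssim q_2^{-1/2},\qquad a'_\bc(q_3)\lesssim1.
\]
There are $\lesssim1$ choices of $q_1$, so
\begin{equation}\label{aprime}
\sum_{q\le X^\eps Y}\frac{|a'_\bc(q)|}{q^{1/2+k/6}}\lesssim\prod_{c_i\ne0}\kappa(0,c_i)^{1/2}.
\end{equation}
The exponent $1/2+k/6$ is exactly the rate of decay in \eqref{Ibound}.

Since $S^\natural_\bc$ is the Dirichlet convolution of $a'_\bc$ and $b_\bc$, partial summation gives
\[
\sum_{n\ge1}S^\natural_\bc(n)I_\bc(n)=-\int_1^\infty B_\bc(N)\sum_{q\ge1}a'_\bc(q)\,qN\,I'_\bc(qN)\,\frac{dN}{N}.
\]
By \eqref{approx}, $a'_\bc$ and $B_\bc$ grow polynomially, uniformly in $\bc$. So \eqref{tail} lets us assume $qN\le X^\eps Y$. Then \eqref{Ibound} and \eqref{aprime} show that the sum over $q$ is $\lesssim X^{m/2-2}CN^{-1/2}\prod_iW(c_i)$, where
\[
W(0)=\Bigl(\frac{X}{C^2N}\Bigr)^{1/6},\qquad W(c)=\frac{\kappa(0,c)^{1/2}}{(C|c|)^{1/4}}\quad(c\ne0).
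\]
Writing $|c|=r^2j$ with $r=\kappa(0,c)$, we find
\[
\sum_{0<|c|<2C}W(c)^2\ll C^{-1/2}\sum_{r^2j<2C}j^{-1/2}\lesssim1.
\]
Now apply Cauchy's inequality, and use \eqref{moment} on $\cS(2C+N^{1/3})$:
\begin{align*}
N^{-1/2}\sum_{\bc\in\cS(2C)}|B_\bc(N)|\prod_iW(c_i)
&\lesssim\bigl((1+W(0)^2)(C+N^{1/3})\bigr)^{m/2}\\
&\le\bigl(C+N^{1/3}+(XC)^{1/3}+X^{1/3}\bigr)^{m/2}\lesssim X^{m/4}.
\end{align*}
The integral over $N$ costs a logarithm, and $X^{m/2-2}C\cdot X^{m/4}\lesssim X^{3(m-2)/4}$.
\end{proof}

\section{Contribution from the zero vector}

\begin{proposition}\label{P:zero}
There is a real $\mathfrak c(F,w)$, equal to $0$ if $m=4$, such that
\[
\Sigma_2-\mathfrak c(F,w)X^{m-3}\lesssim X^{(m-2)/2}.
\]
\end{proposition}

\begin{proof}
Let $s=(m-4)/3-2\eps$. By Lemma~\ref{L:sum}, the bound $\kappa(n,0)\le n^{1/3}$, and \eqref{J},
\[
n^{-m}S_\bz(n)J_w(t,\bz)\ll(n\jt)^{-s}\cdot\frac{\kappa(n,0)^2}{n^{1+\eps}\jt^{1+2\eps}}.
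\]
The last fraction is summable in $n$ and integrable in $t$, because $\sum_n\kappa(n,0)^2n^{-1-\eps}\le\zeta(1+3\eps)\zeta(1+\eps)$. If $m\ge5$, use $\eta(r)=1+O(r^s)$ and take the real number
\[
\mathfrak c(F,w)=\sum_{n\ge1}n^{-m}S_\bz(n)\int_\RR J_w(t,\bz)\,dt.
\]
If $m=4$, use $\eta(r)\ll r^s$. In both cases the error is $\ll X^{m-3}Y^{-s}=X^{(m-2)/2+3\eps}$.
\end{proof}

\section{Contribution from the singular sections}\label{S:singular}

We start from the description of the zeros of $\Delta$ used in \cite{Ho86,HB98,Wa25}. Let $\bc\ne\bz$ and $\Delta(\bc)=0$. For $c_i\ne0$, write $F_ic_i=gz_i^2$ with $g$ square-free, so that $(c_i^3/F_i)^{1/2}=\pm g^{3/2}z_i^3/F_i^2$. The indices with a given $g$ form a \emph{block} $\mathcal J$. Square roots of distinct square-free integers are linearly independent over $\QQ$. Hence, for suitable signs of the $z_i$, every block satisfies
\begin{equation}\label{block}
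F_ic_i=gz_i^2\ne0\quad(i\in\mathcal J),\qquad\sum_{i\in\mathcal J}z_i^3/F_i^2=0.
\end{equation}
In particular $|\mathcal J|\ge2$. Call $\bc$ \emph{exceptional} if $m=4$ and there are two blocks.

\begin{proposition}\label{P:singular}
The sum of $|S^\natural_\bc(n)I_\bc(n)|$ over all $n$ and all non-exceptional $\bc\ne\bz$ with $\Delta(\bc)=0$ is $\lesssim X^{3(m-2)/4}$.
\end{proposition}

\begin{proof}
Fix $n\le X^\eps Y$ and $C$, and put $\theta(z)=\gcd(n,z)/|z|$. Since $\kappa(n,c)^2\le\gcd(n,c)$, Lemmas~\ref{L:integral} and~\ref{L:sum} give, for $\|\bc\|\sim C$,
\begin{equation}\label{term}
S^\natural_\bc(n)I_\bc(n)\lesssim X^{m/2-2}C\Bigl(\frac{X\kappa(n,0)^3}{C^2n}\Bigr)^{k/6}\prod_{c_i\ne0}\Bigl(\frac{\theta(c_i)}{C}\Bigr)^{1/4}.
\end{equation}
There are $O(1)$ ways to choose the blocks, so we fix them. We claim that for a block $\mathcal J$ of size $j$,
\begin{equation}\label{blocksum}
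\sum_{(c_i)_{i\in\mathcal J}}\ \prod_{i\in\mathcal J}\Bigl(\frac{\theta(c_i)}{C}\Bigr)^{1/4}\lesssim C^{(|j-4|-j)/4}=C^{-\min(j-2,2)/2},
\end{equation}
where the sum is over tuples of the form \eqref{block} with $|c_i|<2C$.

Here $\theta(c_i)\ll\theta(g)\theta(z_i)^2$, $g\ll C$, and $|z_i|\le E$ for some $E\asymp C^{1/2}$. Let
\[
f(\alpha)=\sum_{1\le z\le E}\theta(z)^{1/2}e(\alpha z^3).
\]
By \eqref{gcd}, $\sup|f|\lesssim C^{1/4}$. By the divisor bound, an integer up to $2E^3$ is a sum of two positive cubes in $\lesssim1$ ways. As in Hua's lemma, it follows that $\int_0^1|f|^4\lesssim(\sum_{z\le E}\theta(z))^2\lesssim1$. Clear denominators in \eqref{block} and fix the signs of the $z_i$. Orthogonality and H\"older's inequality then bound the sum of $\prod_i\theta(z_i)^{1/2}$ over the solutions by
\[
\int_0^1|f|^j\lesssim C^{\max(j-4,0)/4}.
\]
Also $\sum_g\theta(g)^{j/4}\lesssim C^{\max(4-j,0)/4}$ by \eqref{gcd}. This proves \eqref{blocksum}.

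Let $\delta$ be the sum of $\min(j-2,2)$ over the blocks, and let $k_0=\min(k,4)$. Writing $n=r^3q$ with $r=\kappa(n,0)$, we have
\[
\sum_{n\le X^\eps Y}\Bigl(\frac{\kappa(n,0)^3}{n}\Bigr)^{k/6}\le\sum_{r^3q\le X^\eps Y}q^{-k_0/6}\lesssim Y^{1-k_0/6}.
\]
So the sum of \eqref{term} over $\bc$ and $n$ is
\[
\lesssim X^{(m-1)/2+k/6-k_0/4}\,C^{1-k/3-\delta/2}.
\]
It is enough to check the endpoints $C=1$ and $C=Z$. At $C=1$, the exponent of $X$ is at most $(m-1)/2+(k-k_0)/4\le3(m-2)/4$. At $C=Z$ it is $m/2-(k_0+\delta)/4$, so we need $k_0+\delta\ge6-m$. This is automatic for $m\ge6$. For $m\le5$ we have $k_0+\delta=m-2b$, where $b\le2$ is the number of blocks. The inequality thus fails only when $m=4$ and $b=2$.
\end{proof}

\subsection*{Lines on the cubic surface}

Let $m=4$. That the singular sections account for the rational lines was found by Heath-Brown \cite[\S8]{HB98}; see also \cite{Wa21}, where Poisson summation over $L^\perp$ is used as it is here.

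\begin{proposition}\label{P:lines}
If $m=4$, then $\Sigma_3-(N_{F,w}(X)-N'_{F,w}(X))\lesssim X^{3/2}$.
\end{proposition}

\begin{proof}
The $27$ lines on $V$ are obtained by splitting the indices into two pairs $\{i,j\}$ and choosing a linear factor of each $F_ix_i^3+F_jx_j^3$. Thus the $L\in\Upsilon$ correspond to the splittings in which both ratios $F_i/F_j$ are rational cubes, and $L^\perp\subseteq\QQ^4$ is then given by the two equations $c_i^3/F_i=c_j^3/F_j$. In particular $\Delta$ vanishes on $L^\perp$. By \eqref{block}, every exceptional vector lies in some $L^\perp$. It lies in only one, since otherwise all $c_i^3/F_i$ would be equal and there would be a single block. Distinct $L$ share $O(X)$ points of height $O(X)$. So by Propositions~\ref{P:zero} and~\ref{P:singular}, it suffices to prove for each $L$ that
\[
\Sigma_L:=\sum_{\bc\in L^\perp\cap\ZZ^4}\sum_{n\ge1}S^\natural_\bc(n)I_\bc(n)=\sum_{\bx\in L\cap\ZZ^4}w(\bx/X)+O(X^{3/2+O(\eps)}).
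\]

A unimodular change of variables in each pair gives coordinates $(\bh,\by)\in\ZZ^2\times\ZZ^2$ in which $L$ is $\bh=\bz$. By the identity $4(u^3+v^3)=3(u+v)(u-v)^2+(u+v)^3$,
\[
F=\sum_{i=1,2}\bigl(P_ih_i(y_i+Q_ih_i)^2+R_ih_i^3\bigr)
\]
with $P_i,Q_i,R_i\in\QQ$ and $P_iR_i\ne0$. Undoing the Poisson summation in $\bh$ gives $\Sigma_L=\sum_{\bh\in\ZZ^2}\sum_nT_\bh(n)K_\bh(n)$, where
\begin{gather*}
T_\bh(n)=n^{-2}\sideset{}{^*}\sum_{a\bmod n}\ \sum_{\by\bmod n}e(aF(\bh,\by)/n),\\
K_\bh(n)=X^{-1}\int_\RR\eta(n\jt/Y)\int_{\RR^2}w(\bh/X,\by)e(tF(\bh/X,\by))\,d\by\,dt.
\end{gather*}
By \eqref{delta} with $z=0$, the vector $\bh=\bz$ contributes
\[
(1-\eta(Y))X^2\int_{\RR^2}w(\bz,\by)\,d\by=\sum_{\bx\in L\cap\ZZ^4}w(\bx/X)+O(X).
\]

In the other terms $0<\|\bh\|\ll X$, and we may assume $n\le X^\eps Y$ by the decay of $\eta$. Separating variables as for \eqref{J} and using the second derivative bound, the integral over $\by$ is $\ll\prod_{h_i\ne0}(\jt|h_i|/X)^{-1/2}$. Hence
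\[
K_\bh(n)\lesssim|h_1h_2|^{-1/2}\quad(h_1h_2\ne0),\qquad K_\bh(n)\ll X^{1/4}|nh_1|^{-1/2}\quad(h_2=0).
\]
Fix an even $D\ge1$ with $DQ_i,DR_i\in\ZZ$ and $P_i,R_i\in\ZZ[1/D]^\times$, and put $H=D^2(R_1h_1^3+R_2h_2^3)$. The function $T_\bh$ is multiplicative, and
\begin{equation}\label{T}
|T_\bh(n)|^2\ll\gcd(n,h_1)\gcd(n,h_2),\qquad|T_\bh(n)|\le\frac{\gcd(n,h_1h_2)}{n}\quad\text{if }\gcd(n,H)=1.
\end{equation}
The first bound is the usual estimate for quadratic Gauss sums. For the second, let $p\nmid H$. Then $F$ and $\nabla_\by F$ have no common zero $\by\bmod p$, so $T_\bh(p^l)=0$ for $l\ge2$, as in Lemma~\ref{L:good}. Also $p$ divides at most one $h_i$. After summing over $\by$, the sum over $a$ is a Gauss sum if $p\mid h_1h_2$ and a Ramanujan sum if not. This gives $|T_\bh(p)|=1$ and $|T_\bh(p)|=1/p$ respectively.

When $H\ne0$, write $n=dn'$ with $d\mid H^\infty$ and $\gcd(n',H)=1$. There are $\lesssim1$ choices of $d$.

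\emph{Case 1: $h_1h_2=0$, say $h_2=0$.} Here $H\ne0$ and $|T_\bh(n)|\le d$, so $\sum_nn^{-1/2}|T_\bh(n)|\lesssim Y^{1/2}$. The contribution is $\lesssim X\sum_{h_1}|h_1|^{-1/2}\ll X^{3/2}$.

\emph{Case 2: $H=0$.} Here $h_2$ is a fixed nonzero multiple of $h_1$. By \eqref{T} and \eqref{gcd}, $\sum_n|T_\bh(n)|\ll\sum_n\gcd(n,h_1h_2)\lesssim Y$. The contribution is $\lesssim Y\sum_{h_1}|h_1|^{-1}\lesssim X^{3/2}$.

\emph{Case 3: $h_1h_2H\ne0$.} Let $s$ be the largest divisor of $h_1$ with $s\mid(Dh_2)^\infty$. Any prime dividing $H$ and $h_1$ divides $Dh_2$, so $\gcd(d,h_1)\le s$. By \eqref{T} and \eqref{gcd}, $\sum_n|T_\bh(n)|\lesssim|sh_2|^{1/2}$. Each $h_2$ allows $\lesssim1$ values of $s$, so the contribution is $\lesssim\sum_\bh|h_1/s|^{-1/2}\lesssim X^{3/2}$.
\end{proof}

\section{Proof of the theorems}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T2}]
Lemma~\ref{L:moment} gives \eqref{moment}, and $\eta(Y)N_{F,w}(X)\ll1$ by Lemma~\ref{L:delta}. In \eqref{expansion}, estimate $\Sigma_1$ and $\Sigma_2$ by Propositions~\ref{P:smooth} and~\ref{P:zero}. Estimate $\Sigma_3$ by Proposition~\ref{P:singular} if $m\ge5$, and by Proposition~\ref{P:lines} if $m=4$. Since $\eps$ is arbitrary, the theorem follows.
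\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $\sigma=(-1)^{m-3}$ and
\[
\Psi(\bc,s)=\prod_p\prod_j(1-\sigma\tilde\alpha_{\bc,j}(p)p^{-s})^{-1}.
\]
Then $b_\bc(n)=\sigma^{\Omega(n)}\lambda_\bc(n)$, where $\Omega(n)$ counts prime factors with multiplicity. By \eqref{Ram}, $a_\bc(n),b_\bc(n)\ll n^\eps$, which gives the first part of \eqref{approx}. The second part is Lemma~\ref{L:good}, because $a'_\bc(p)=S^\natural_\bc(p)-\sigma\lambda_\bc(p)$. So $\Psi$ is an approximation of $\Phi$, and \eqref{LS} with $v_n=\sigma^{\Omega(n)}\bm1_{n\in I}$ gives Hypothesis~\ref{H2}. Apply Theorem~\ref{T2} to a weight $w\ge0$ that equals $1$ on $[-1,1]^m$. As $m-3\le3(m-2)/4$ for $m\le6$, we obtain $N_F(X)\le N_{F,w}(X)\ll X^{3(m-2)/4+\eps}$.
\end{proof}

\end{document}
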